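\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\title{\large\bf Finite basis problem for T-spaces with involution\\ and the height of varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\hsp}{\mathrm{ht}_{\mathrm{sp}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Sy}{\mathfrak{S}}

\begin{document}
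\maketitle

\begin{abstract}
Over a field of characteristic zero, we prove that every subspace of the free associative algebra with involution which is closed under substitutions (a $*$T-space) is finitely generated. If it contains a non-zero $*$T-ideal, then it is described by the Grassmann envelope of a finite dimensional superalgebra with a distinguished subspace. For $*$T-ideals these are theorems of Sviridova and of Aljadeff, Giambruno and Karasik. We also find the optimal ordinal bound in the chain condition. The lattice of varieties with involution has height exactly $\omega^\omega$, and the lattice of $*$T-spaces has height exactly $\omega^\omega\cdot4$. The height of a proper variety is at least $\omega^\kappa$ and less than $\omega^{\kappa+1}$, for an explicit integer $\kappa$ not exceeding its exponent.
\end{abstract}

\section*{Introduction}

Kemer \cite{Kem} showed that in characteristic zero every associative PI-algebra has the identities of the Grassmann envelope of a finite dimensional superalgebra. He deduced that every T-ideal is finitely generated, which answered the question of Specht. Both results have been extended to PI-algebras graded by a finite group \cite{AB} or acted on by a semisimple Hopf algebra \cite{Kar}. For algebras with involution they were proved by Sviridova \cite{Svi}, who used $\mathbb{Z}/4\mathbb{Z}$-graded envelopes, and by Aljadeff, Giambruno and Karasik \cite{AGK}, who used superinvolutions. A recent survey is \cite{Dr}.

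The purpose of this paper is to strengthen the theorems of \cite{Svi}, \cite{AGK} in two ways.

First, we remove the requirement that a system of polynomials be closed under multiplication. A {\it $*$T-space} is a subspace of the free algebra with involution which is closed under substitutions. For example, the central $*$-polynomials of an algebra form a $*$T-space. We prove that every $*$T-space is finitely generated (Theorem \ref{specht}). Without involution, this is a theorem of Shchigolev \cite{Shch}, which followed work of Grishin. We also prove a classification theorem. A $*$T-space containing a non-zero $*$T-ideal consists of the polynomials that map the Grassmann envelope $E(B)$ into $E(D)$, for some finite dimensional superalgebra $B$ with superinvolution and some graded subspace $D$ (Theorem \ref{class}).

Second, we make the finite basis theorem quantitative. That theorem says precisely that the recursion
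\[
\hgt(\Gamma)=\sup\{\hgt(\Gamma')+1 \mid \Gamma'\supsetneq\Gamma\}
\]
assigns an ordinal, the {\it height}, to every $*$T-ideal $\Gamma$. A chain of proper subvarieties of the variety defined by $\Gamma$ has order type at most $\hgt(\Gamma)$. The theorem itself does not say how large this ordinal is. Write a proper non-zero $\Gamma$, over the algebraic closure, as the ideal of identities of $E(A)$ with $A$ finite dimensional. We show (Theorem \ref{height}) that
\[
\omega^{\kappa}\le \hgt(\Gamma)<\omega^{\kappa+1},
\]
and that the same bounds hold for the height among $*$T-spaces. Here $\kappa$ is given by the known formula for the exponent \cite{GPV}, with the dimensions $r^2$, $2r^2$, $4r^2$ of the three types of simple components replaced by $2r-1$, $3r-1$, $4r-1$. For simple $A$ the height is exactly $\omega^\kappa$. For instance, it is $\omega^{2r-1}$ for $r\times r$ matrices with the transpose. The zero ideal has height $\omega^\omega$ among $*$T-ideals and $\omega^\omega\cdot4$ among $*$T-spaces.

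The height is an instance of Gulliksen's ordinal length \cite{Gul}, and $\kappa$ is the corresponding Krull dimension. A related invariant, Pchelintsev's topological rank, has been computed for some non-associative varieties (see \cite{Kuz}). To our knowledge, the formula for $\kappa$ and the classification of T-spaces are new also for algebras without involution (Remark \ref{ordinary}).

Section 1 collects the definitions and the results we quote, among them the classification theorem for $*$T-ideals. Section 2 passes to finitely many variables and marks one of them. Section 3 deals with trace rings, and Section 4 with alternating polynomials. The main theorems are proved in Sections 5 and 6.

Several tools are borrowed. Polynomials with large and small alternating sets are Kemer's, and Lemma \ref{theta} refines his two lemmas on them. Their absorption of traces is due to Razmyslov and Zubrilin (see \cite{BR}). An induction through degenerate loci by the Artin--Rees lemma is used in \cite{FKK} for modules of tensor fields. The proof of Theorem \ref{specht} uses an argument of Herstein on Lie ideals \cite{Her} and the averaging over rotations familiar from cyclic homology. Our main point is that substitutions in one marked variable can replace multiplication, and that alternating consequences then recover the whole leading term of a polynomial.

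\section{T-spaces with involution and superalgebras.}

Let $F$ be a field of characteristic zero and $\bar F$ its algebraic closure. Algebras need not have a unit. Let $T$ be the free associative algebra on $x_1,x_1^*,x_2,x_2^*,\dots$ with its natural involution. Let $P_n$ be the space of multilinear $*$-polynomials in $x_1,\dots,x_n$; it is a module over the symmetric group $\Sy_n$.

A {\it $*$T-space} is a subspace of $T$ invariant under all endomorphisms commuting with $*$. A {\it $*$T-ideal} is a $*$T-space which is a $*$-invariant ideal. A $*$T-space $N$ is generated by its multilinear elements and is invariant under derivations commuting with $*$. Moreover, $\bar F\otimes N$ is a $*$T-space over $\bar F$.

The {\it length} of a Noetherian module $M$ over any ring is the ordinal defined recursively by $\ell(M)=\sup\{\ell(M/N)+1\mid 0\ne N\subseteq M\}$. It satisfies
\begin{equation}\label{add}
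\ell(M/N)+\ell(N)\le\ell(M)\le\ell(M/N)\oplus\ell(N),
\end{equation}
where $\oplus$ is the natural sum of ordinals \cite{Gul}, \cite{Bro}. Thus Noetherian modules of length less than $\omega^k$ are closed under subquotients and extensions. A strictly descending chain of non-zero submodules indexed by an ordinal $\alpha$ gives $\ell(M)\ge\alpha$.

Both $*$T-ideals and $*$T-spaces are submodules of $T$ over suitable rings of operators. We denote the corresponding lengths of $T/N$ by $\hgt(N)$ and $\hsp(N)$.

A {\it $*$-superalgebra} is a superalgebra with a superinvolution, that is, an even linear map $*$ with $a^{**}=a$ and $(ab)^*=(-1)^{|a||b|}b^*a^*$. Symmetric groups act on tensor powers of superspaces by the sign rule. With this rule, every $f\in P_n$ defines a linear map $f_A:A^{\otimes n}\to A$ for every $*$-superalgebra $A$.

Let $E$ be the Grassmann algebra. The envelope $E(A)=A_0\otimes E_0\oplus A_1\otimes E_1$ has the involution $(a\otimes g)^*=a^*\otimes g$, and
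\[
f(a_1\otimes g_1,\dots,a_n\otimes g_n)=f_A(a_1\otimes\dots\otimes a_n)\otimes g_1\cdots g_n.
\]
So $f$ lies in the ideal $\Id^*(E(A))$ of $*$-identities if and only if $f_A=0$.

{\it Until Theorem \ref{class} the field $F$ is algebraically closed.} Put $\varphi(a)=a^*$ for even $a$, and $\varphi(a)=\sqrt{-1}\,a^*$ for odd $a$. Then a $*$-superalgebra is the same thing as an algebra with an anti-automorphism $\varphi$ such that $\varphi^4=1$. All subalgebras, ideals and homomorphisms of such algebras are understood to respect $\varphi$. A {\it bimodule} $W$ over $A$ is given by a $*$-superalgebra $A\oplus W$ in which $W$ is an ideal with zero square.

We use four known results.
\begin{itemize}
\item[(F1)] Every non-zero $*$T-ideal equals $\Id^*(E(A))$ for some finite dimensional $*$-superalgebra $A$ (\cite{AGK}; compare \cite{Svi}).
\item[(F2)] A finite dimensional $*$-superalgebra is a sum $A=S\oplus J$ of a semisimple subalgebra and the radical \cite{Taft}.
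\item[(F3)] A finite dimensional simple $*$-superalgebra has one of three {\it types} $\nu$ \cite{Rac}. For $\nu=0$ it is $M_{k,l}$ with the superinvolution adjoint to an even or odd form. For $\nu=1$ it is $M_{k,l}\oplus M_{k,l}^{\rm sop}$, and for $\nu=2$ it is $Q(r)\oplus Q(r)^{\rm sop}$, both with the exchange superinvolution. We call $r$, or $r=k+l$, its {\it size}. All these algebras are defined over $\mathbb Q$.
\item[(F4)] If $U$ is a superspace of dimension $(k|l)$, then the irreducible constituents of $U^{\otimes n}$ correspond exactly to the partitions $\lambda\vdash n$ with $\lambda_{k+1}\le l$ \cite{BeR}.
\end{itemize}

\begin{definition}
For a simple $S$ of type $\nu$ and size $r$ put $\kappa(S)=(2+\nu)r-1$. Extend $\kappa$ additively to semisimple $*$-superalgebras. If $A=S\oplus J$, a sum of distinct simple summands of $S$ is {\rm admissible} if they can be ordered so that $S_1JS_2J\cdots JS_k\ne0$. The zero algebra is also admissible. Let $\kappa_A$ be the maximum of $\kappa$ over the admissible subalgebras.
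\end{definition}

\begin{lemma}\label{kappa}
If $S'\subsetneq S$ are semisimple, then $\kappa(S')<\kappa(S)$. There is a strict chain of semisimple subalgebras from $0$ to $S$ with $\kappa(S)$ steps.
\end{lemma}
\begin{proof}
Let $S$ be simple of type $\nu$ and size $r$. As an ordinary algebra it consists of $2^\nu$ blocks $M_r(F)$, permuted transitively by $\varphi$. Let $S'\ne0$ have simple summands of types $\nu_i$ and sizes $r_i$. Each block of the $i$-th summand projects non-trivially to some block of $S$. By transitivity, a fixed block of $S$ receives at least $c_i=\max(1,2^{\nu_i-\nu})$ of them. Hence $r\ge\sum c_ir_i$. We have $(2+\nu)c_i\ge2+\nu_i$, with equality only for $\nu_i=\nu$. So $\kappa(S')\le\kappa(S)$, and equality forces $S'$ to be simple of type $\nu$ and size $r$, that is, $S'=S$.

If $S=S^1\oplus S^2$, then $S'$ is isomorphic to the sum of $S'\cap S^1$ and its projection to $S^2$. The first assertion follows by induction.

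For the second we may assume that $S$ is simple. For size $1$ we take the initial part of the chain $0\subset F\subset F^2\subset F^4$. The algebra of type $0$ defined by a hyperbolic plane has the chain $0\subset F\subset F^2\subset S$. In general, $S$ contains a block diagonal sum of some number $q$ of such algebras of type $\nu$, of total size $r$. Merging the blocks one at a time adds $q-1$ steps, for a total of $(2+\nu)r-1$.
\end{proof}

\section{Grassmann envelopes and a marked variable.}

Fix $d\ge1$. Let $\cF$ be the free $*$-superalgebra on $d$ even and $d$ odd generators. Adding them in pairs, we get elements $x=(x_1,\dots,x_d)$. Homomorphisms $\cF\to A$ correspond to arbitrary points $a\in A^d$, and we write them as $w\mapsto w(a)$. Adjoin one more such variable $y$, and let $\cM\subset\cF\langle y\rangle$ be the component of degree one in $y$. This is the free $\cF$-bimodule on $y$. For an ideal $\fa$ of $\cF$ put $\cM(\fa)=\fa\cM+\cM\fa$.

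A {\it T-submodule} of $\cM$ is a subspace closed under the substitutions $f(x;y)\mapsto f(w;m)$, where $w\in\cF^d$ and $m\in\cM$. Lengths of subquotients of $\cM$ refer to this structure.

\begin{definition}
A {\rm model} $\cA=(A,W,W_0)$ consists of a finite dimensional $*$-superalgebra $A=S\oplus J$ such that $S$ is generated by $d$ elements, a finite dimensional bimodule $W$, and a subspace $W_0\subseteq W$. Put
\[
\Id(\cA)=\{f\in\cM\mid f(A^d;W)\subseteq W_0\}.
\]
A finite (possibly empty) intersection of such T-submodules is {\rm representable}.
\end{definition}

Replacing $W_0$ by the span of the values of $\Id(\cA)$ does not change $\Id(\cA)$. So we may and do assume that $W_0$ is invariant under all automorphisms of the pair $(A,W)$.

Write a point of $A^d$ as $q+\xi$, with $q\in S^d$ and $\xi\in J^d$. Each $f\in\cM$ gives a polynomial map $f(q+\xi;\cdot)$ with values in $\mathrm{End}\,W$. The {\it degree} of $\cA$ is the least non-negative upper bound for the degrees of these maps in $\xi$. We denote by $[f]_s$ the component of degree $s$ in $\xi$, with values taken modulo $W_0$.

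Let $A^{(j)}$ be obtained from $A=S\oplus J$ by omitting the $j$-th simple summand of $S$. Put
\[
\cM_s=\cM_s(\cA)=\{f\mid [f]_k=0 \mbox{ for } k<s\}\ \cap\ \bigcap_j\Id(A^{(j)},W,W_0).
\]
For $s\ge1$ the first set on the right is the T-submodule of the model
\[
\bigl(S\oplus J\otimes tF[t]/(t^s),\ W\otimes F[t]/(t^s),\ W_0\otimes F[t]/(t^s)\bigr).
\]
Thus $\cM_s$ is represented by models each of which has either a smaller semisimple part than $\cA$, or the same semisimple part and degree less than $s$. For large $s$ we have $\cM_s=\Id(\cA)$.

For $w\in\cF^d$ let $D_wf$ be the coefficient of $t$ in $f(x+tw;y)$. T-submodules are invariant under $D_w$. On polynomial maps, $D_w$ is differentiation along the vector field $a\mapsto w(a)$ on $A^d$. Its $S^d$-component is $w(q)$, and its $J^d$-component vanishes at $\xi=0$. Hence $D_w$ does not lower the order of vanishing in $\xi$.

\begin{lemma}\label{hom}
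Let $p\in S^d$ generate $S$. Let $U$ be a space of polynomial maps on $A^d$ invariant under all $D_w$. If all elements of $U$ vanish on $p+J^d$, then $U=0$.
\end{lemma}
\begin{proof}
Otherwise take $0\ne u\in U$ with the least order of vanishing in $q-p$. This order is positive. Differentiation in $\xi$ does not lower it, while $w(p)$ is an arbitrary element of $S^d$. So some $D_wu$ has smaller order, a contradiction.
\end{proof}

Let $V$ be the superspace spanned by the $2d+2$ homogeneous generators of $\cF\langle y\rangle$. Then $\cF\langle y\rangle=\bigoplus_nP_n\otimes_{\Sy_n}V^{\otimes n}$. For a $*$T-space $N$ put
\[
\widehat N=\bigoplus_n(N\cap P_n)\otimes_{\Sy_n}V^{\otimes n},\qquad N^\sharp=\widehat N\cap\cM .
\]
The space $\widehat N$ is spanned by all values of the maps $f_{\cF\langle y\rangle}$ with $f\in N$ multilinear. So it is invariant under endomorphisms, and $N^\sharp$ is a T-submodule. Since $\otimes_{\Sy_n}$ is exact, the map $N\mapsto N^\sharp$ preserves finite intersections.

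\begin{lemma}\label{red}
Let $\Gamma=\Id^*(E(A))$ and $d\ge\dim A$. Then $N\mapsto N^\sharp$ is strictly increasing on the $*$T-spaces containing $\Gamma$. Moreover, $\Gamma^\sharp=\Id(A',A',0)$, where $A'=A\otimes\Lambda$ for a finite dimensional Grassmann algebra $\Lambda$. In particular, $A'$ has the same semisimple part as $A$.
\end{lemma}
\begin{proof}
There is an embedding of $\Sy_n$-modules
\begin{equation}\label{emb}
P_n/(\Gamma\cap P_n)\hookrightarrow\mathrm{Hom}(A^{\otimes n},A).
\end{equation}
Let $\Gamma\subseteq N\subsetneq N'$. By (\ref{emb}) and (F4), every constituent of $(N'\cap P_n)/(N\cap P_n)$ occurs in the $n$-th tensor power of a superspace of dimension $(d|d)$. So there is a homogeneous $f\in\cF$ in $\widehat{N'}\setminus\widehat N$. Let $f_i(x;y)\in N'^\sharp$ be its derivative with respect to $x_i$ in the direction $y$. Since $\sum_if_i(x;x_i)=(\deg f)f$, some $f_i$ is not in $N^\sharp$.

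Tensor (\ref{emb}) with $V^{\otimes n}$ over $\Sy_n$. This shows that evaluation at generic elements embeds $\cF\langle y\rangle/\widehat\Gamma$ in $A\otimes\mathrm{Sym}(A^\vee\otimes V)$, where $A^\vee$ is the dual superspace. The second factor is the tensor product of a finite dimensional Grassmann algebra $\Lambda$ and a polynomial ring. Hence an element killed by all homomorphisms to $A'=A\otimes\Lambda$ lies in $\widehat\Gamma$. The converse holds because $f_A=0$ implies $f_{A'}=0$.
\end{proof}

\section{Trace rings.}

Consider a finite family of models whose semisimple parts have the same dimension $n$. In this section, maps are defined on the disjoint union of their spaces $A^d$.

For $w\in\cF$ let $\tau_w(q+\xi)$ be the trace of left multiplication by $w(q)$ on $S$. Let $C$ be the unital algebra generated by the functions $\tau_w$. It is invariant under all $D_w$. It is a homomorphic image of the ring of invariants of $4d$ matrices of order $n$, so it is finitely generated \cite{Pro}.

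Let $R$ be the $C$-span of the maps $a\mapsto w(a)$, $w\in\cF$. Let $M$ be the $C$-span of the maps $a\mapsto f(a;\cdot)\in\mathrm{End}\,W$, $f\in\cM$. By the Cayley--Hamilton theorem there is $k$ such that, for all $w\in\cF$,
\begin{equation}\label{CH}
(w^{n+1}+c_1w^n+\dots+c_nw)^k=0\quad\mbox{in }R,
\end{equation}
where the $c_i$ are polynomials without constant term in $\tau_w,\dots,\tau_{w^n}$. This remains true after extension of scalars. By Shirshov's theorem \cite{BR}, a finitely generated PI-algebra over $C$ in which all monomials in the generators are integral is a finite $C$-module. Hence $R$ is a finite $C$-module, and so is $M$.

\begin{lemma}\label{rep}
Let $Z$ be a $C$-submodule of $M$, and let $I$ be the largest T-submodule of $\cM$ whose image lies in $Z$.
\begin{itemize}
\item[(a)] $I$ is representable.
\item[(b)] Suppose that the family consists of one model, and that $Z\supseteq\fb M$ for a non-zero ideal $\fb$ of $C$ invariant under all $D_w$. Then $I$ is represented by models whose semisimple parts are isomorphic to proper subalgebras of $S$.
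\end{itemize}
\end{lemma}
\begin{proof}
(a) By primary decomposition, for large $e$ the module $M/Z$ embeds in the sum of the modules $(M/Z)\otimes_CC'$, where $C'=C_\fq/\fq^eC_\fq$ and $\fq$ runs over its associated primes. For each $\fq$ choose an algebraically closed field $K\supseteq F$ and an $F$-homomorphism $\chi:C\to K$ with kernel $\fq$. Choose a coefficient field $L\supseteq F$ of $C'$, embed it in $K$ by means of $\chi$, and put
\[
C''=C'\otimes_LK,\qquad B=R\otimes_CC'',\qquad U=M\otimes_CC''.
\]
These are finite dimensional over $K$. Let $U_0$ be the image of $Z\otimes_CC''$ in $U$. An element of $\cM$ maps to $Z$ if and only if it maps to $U_0$ for each $\fq$.

The images of $\cF$ and $\cM$ span $B$ and $U$ over $C''$. Thus any value of $f$ on $(B,U)$ is a $C''$-combination of images of elements of the T-submodule generated by $f$. It follows that $I$ is the intersection over $\fq$ of the sets $\{f\mid f(B^d;U)\subseteq U_0\}$.

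It remains to replace $(B,U,U_0)$ by a model over $F$. The semisimple quotient of $B$ is that of $R\otimes_\chi K$, so it is generated by $d$ elements. By (F3) it has the form $S'\otimes K$. The algebra $S'$ is also generated by $d$ elements, because generation is an open condition.

Adjoin finitely many free generators to $S'$, and factor out a high power of the ideal they generate. We get a finite dimensional $B^0$ with semisimple part $S'$ such that $B^0\otimes K$ maps onto $B$. Take a finitely generated free $B^0$-bimodule $U^0$ such that $U^0\otimes K$ maps onto $U$, and let $U^0_0\subseteq U^0$ be the preimage of $U_0$. As $F$ is infinite, $(B^0,U^0,U^0_0)$ defines the same T-submodule as $(B,U,U_0)$.

(b) We make a particular choice of $K$ and $\chi$. Now $C$ is a subring of the field of rational functions on $S^d$, and $\fq\supseteq\fb\ne0$. Some discrete valuation ring of this field dominates $C_\fq$ \cite[Tag 00PH]{St}. Complete it and extend the residue field. We obtain an algebraically closed $K$ and a generating point $p$ of $S\otimes K((t))$ such that $c(p)\in K[[t]]$ for $c\in C$, and such that $\chi(c)=c(p)\bmod t$ has kernel $\fq$.

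Let $\Omega$ be the $K[[t]]$-span of the elements $w(p)$, $w\in\cF$. It is a quotient of $R\otimes_CK[[t]]$, hence a finite module, hence free of rank $n$. Write the semisimple quotient of $\Omega/t\Omega$ as $\Sigma\otimes K$, with $\Sigma$ defined over $F$.

The trace of left multiplication by $w$ on $\Omega/t\Omega$ is $\chi(\tau_w)$. So if $w\in\cF\otimes K$ maps to zero in $\Sigma\otimes K$, then all $\chi(\tau_{w^i})$ vanish, and $w$ is nilpotent in $R\otimes_\chi K$ by (\ref{CH}). Therefore $S'\otimes K$ is a quotient of $\Sigma\otimes K$, and we can take $S'$ to be a summand of $\Sigma$.

Applying (F2) successively modulo $t,t^2,\dots$, we lift $\Sigma\otimes K$ to a subalgebra of $\Omega$. Its basis is independent modulo $t$. So $\Sigma$ embeds in $S$ over $K((t))$, and hence over $F$ by the Nullstellensatz.

If $\dim\Sigma=n$, then $\Omega/t\Omega\cong S\otimes K$. The images of the $x_i$ then form a generating point $q$ of $S\otimes K$ with $c(q)=\chi(c)$ for all $c\in C$. Thus $\fb$ vanishes at $q$, contrary to Lemma \ref{hom} applied over $K$. Hence $\Sigma$ is a proper subalgebra of $S$.
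\end{proof}

\section{Alternating polynomials.}

Fix $n,s\ge0$ and $\mu\ge1$. Consider polynomials $g$, formed with multiplication and $\varphi$, in $y$ and any number of other variables. We require that $g$ be linear in $y$, and multilinear and alternating in each of $s+\mu$ disjoint sets of other variables: $s$ {\it large} sets of size $n+1$, and $\mu$ {\it small} sets of size $n$. Alternation here has its ordinary meaning, without the sign rule.

An {\it instance} of $g$ is obtained by replacing $y$ by an element of $\cM$ and the other variables by elements of $\cF$. For a T-submodule $N$, let $N[n,s,\mu]$ be the span of the instances of those $g$ all of whose instances lie in $N$. It is a T-submodule of $N$.

\begin{lemma}\label{absorb}
Let $f\in N[n,s,\mu]$.
\begin{itemize}
\item[(a)] In a model with $\dim S<n$ we have $[f]_k=0$ for $k<\mu$.
\item[(b)] In a model with $\dim S=n$ we have $[f]_k=0$ for $k<s$. For each $w\in\cF$ there is $f'\in N[n,s,\mu]$ with $[f']_s=\tau_w[f]_s$ in all such models.
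\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $f$ is an instance of some $g$. For $u\in\cF$, the term of degree zero in $u(q+\xi)$ lies in $S$. So every alternating set of size greater than $\dim S$ contributes a positive degree in $\xi$. This proves both vanishing statements.

Let $u_1,\dots,u_n$ be substituted in the first small set. Let $f'$ be the sum over $i$ of the instances in which $u_i$ is replaced by $wu_i$. In the component of degree $s$, all of the degree comes from the large sets, so the small set takes values in $S$. Finally, any alternating $n$-linear map $G$ on $S$ satisfies $\sum_iG(b_1,\dots,Lb_i,\dots,b_n)=\mathrm{tr}(L)\,G(b_1,\dots,b_n)$ for all $L\in\mathrm{End}\,S$.
\end{proof}

\begin{lemma}\label{theta}
Let $\cA$ be a model with $\dim S=n$. Let $p\in S^d$ generate $S$, and let $\fp\subseteq\cF$ be the kernel of evaluation at $p$. There is a linear map $\Theta:\cM\to\cM$ such that:
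\begin{itemize}
\item[(a)] $\Theta(N)\subseteq N[n,s,\mu]$ for every T-submodule $N$;
\item[(b)] $\Theta(\cM(\fp^{e+s}))\subseteq\cM(\fp^e)$ for all $e\ge1$;
\item[(c)] if $f\in\cM_s$, then $[\Theta f]_s=[f]_s$ on $p'+J^d$ for every $p'\in S^d$ with kernel $\fp$.
\end{itemize}
\end{lemma}
\begin{proof}
{\it Choice of data.} Let $e_j$ ($j\ge1$) be the units of the simple summands $S_j$, and put $e_0=1-\sum e_j$ in the unital hull. Let $b_1,\dots,b_n$ be a basis of $S$ with $b_l\in S_{j(l)}$. Choose $\hat e_j,\hat b_l\in\cF$ with the values $e_j,b_l$ at $p$, and put $\hat e_0=1-\sum\hat e_j$.

The $S_j$ are pairwise non-isomorphic irreducible modules over the algebra generated by $\varphi$ and the left and right multiplications. By the density theorem there are $\theta_l\in\cM$ with
\[
\theta_l(p;b_m)=\delta_{lm}\,e_{j(l)}.
\]
By (F2), the surjection $\cF/\fp^2\to\cF/\fp$ of finite dimensional algebras has a section $\sigma$. Choose $u_i\in\fp$ such that $x_i-u_i$ represents $\sigma(x_i+\fp)$.

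{\it Construction.} For $\mathbf i\in\{1,\dots,d\}^s$ let $f_{\mathbf i}(x;v_1,\dots,v_s;y)$ be the $s$-th derivative of $f$, taken with respect to $x_{i_k}$ in the direction $v_k$ for $k=1,\dots,s$. Write $v_0=y$.

A {\it pattern} is a sequence of pairs of indices $(\alpha_k,\beta_k)$, $0\le k\le s$, of the idempotents $e_0,e_1,\dots$ Call $k$ an {\it anchor} for $j\ge1$ if $j\in\{\alpha_k,\beta_k\}$, and either $k=0$ or $\alpha_k\ne\beta_k$. A pattern is {\it good} if every $j\ge1$ has an anchor.

Take new variables $z_{kl}$, where $1\le k\le s+\mu$ and $1\le l\le n$. Let $c_j$ be the product, in a fixed order, of all $\theta_l(x;z_{kl})$ with $j(l)=j$. Given $\mathbf i$ and a good pattern, modify $f_{\mathbf i}$ in three steps.
\begin{itemize}
\item[1.] Replace each argument $v_k$, $0\le k\le s$, by $\hat e_{\alpha_k}v_k\hat e_{\beta_k}$.
\item[2.] For each $j\ge1$ choose one anchor, and multiply that argument by $c_j$ on a side where $\hat e_j$ stands.
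\item[3.] Alternate in the sets $\{v_k,z_{k1},\dots,z_{kn}\}$ for $1\le k\le s$, and in the sets $\{z_{k1},\dots,z_{kn}\}$ for $k>s$.
\end{itemize}
Call the result $g$. Substitute $v_k=u_{i_k}$ ($k\ge1$) and $z_{kl}=\hat b_l$ in $g$, sum over all $\mathbf i$ and all good patterns, and divide by $s!$. This defines $\Theta f$.

Every instance of $g$ is a linear combination of instances of derivatives of $f$, which gives (a). The Leibniz rule gives (b).

{\it Proof of (c).} A point $p'$ with kernel $\fp$ is the image of $p$ under an automorphism of $S$. The chosen polynomials have the same properties at $p'$, with respect to the images of the $e_j$ and $b_l$. So it suffices to treat $p'=p$. Let $f\in\cM_s$, and compute modulo $W_0$. Since $f$ vanishes to order $s$ along $S^d$,
\begin{equation}\label{van}
f_{\mathbf i}(p;a_1,\dots,a_s;\cdot)=0\quad\mbox{if some }a_k\in S.
\end{equation}

Evaluate $g$ at $x=p$, $z_{kl}=b_l$, $v_k=\eta_k\in J$ ($k\ge1$) and $y=\eta_0\in W$. Consider a term of the alternation in which some $v_k$, $k\ge1$, receives a value in $S$. If $\alpha_k\ne\beta_k$, the term vanishes because $e_{\alpha_k}Se_{\beta_k}=0$. If $\alpha_k=\beta_k$, then $k$ is not an anchor, so the whole $k$-th argument lies in $S$, and (\ref{van}) applies. Among the remaining terms, the $\theta_l$ kill all but the identity permutation, for which $c_j=e_j$. Hence the value of $g$ is
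\begin{equation}\label{val}
f_{\mathbf i}(p;e_{\alpha_1}\eta_1e_{\beta_1},\dots,e_{\alpha_s}\eta_se_{\beta_s};e_{\alpha_0}\eta_0e_{\beta_0}).
\end{equation}

If a pattern has no anchor for some $j$, then (\ref{val}) is zero. Indeed, split each coordinate of $p$ into its simple components. Every factor of a monomial is then either fixed by $e_j$ on both sides or killed by $e_j$ on both sides. The factor from $W$ is of the second kind, so a monomial with a factor of the first kind vanishes. We may therefore delete the $S_j$-component of $p$ and use $f\in\Id(A^{(j)},W,W_0)$. Consequently, the sum of (\ref{val}) over the good patterns is $f_{\mathbf i}(p;\eta_1,\dots,\eta_s;\eta_0)$.

Fix $\xi\in J^d$, and let $\delta(w)\in J$ be the coefficient of $t$ in $w(p+t\xi)$. Since $u_i(p)=0$ and $g$ is linear in each $v_k$, we have shown that
\[
[\Theta f]_s(p+\xi)=[f]_s(p+\eta),\qquad \eta=(\delta(u_1),\dots,\delta(u_d)).
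\]
The derivation $\delta$ kills $\fp^2$. So $\delta\sigma:S\to J$ is a derivation commuting with $\varphi$. As $S$ is separable, it equals $\mathrm{ad}\,\zeta$ for some $\zeta\in J$. Averaging over the powers of $-\varphi$, we may assume that $\varphi(\zeta)=-\zeta$. By the choice of the $u_i$ we have $\xi=\eta+[\zeta,p]$.

Now $\gamma=\exp(t\,\mathrm{ad}\,\zeta)$ is an automorphism of $(A,W)$, so it preserves $W_0$. Also $\gamma(p+t\eta)=p+t\xi$ up to terms in $J^d$ of order at least two in $t$. Comparing the coefficients of $t^s$ in
\[
f(\gamma(p+t\eta);\eta_0)=\gamma f(p+t\eta;\gamma^{-1}\eta_0),
\]
we get $[f]_s(p+\xi)=[f]_s(p+\eta)$.
\end{proof}

\begin{proposition}\label{noeth}
For every model $\cA$, the module $\cM/\Id(\cA)$ is Noetherian of length less than $\omega^{\kappa(S)+1}$.
\end{proposition}
\begin{proof}
We use induction on $\kappa=\kappa(S)$. If $S=0$, the module is finite dimensional. Let $S\ne0$ and $n=\dim S$. By induction $\cM/\cM_0$ is Noetherian of length less than $\omega^\kappa$. By (\ref{add}) it suffices to treat each $\cM_s/\cM_{s+1}$.

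Let $C$ and $M$ be formed for the single model $\cA$; then $C$ is a domain. For a T-submodule $N$ between $\cM_{s+1}$ and $\cM_s$, let $\rho(N)$ be the rank of the finite $C$-module $C[N]_s$.

{\it Step 1: $[N]_s$ contains a $C$-module of rank $\rho(N)$.} By Lemma \ref{absorb}, the space $Z_0=[N[n,s,1]]_s$ is a $C$-module. If $p$ generates $S$, then the form $(w,w')\mapsto\tau_{ww'}(p)$ on $\cF$ has rank $n$, and its radical is the kernel of evaluation at $p$. Hence all points in the fibre of $S^d\to\mathrm{Spec}\,C$ through $p$ generate $S$ and have the same kernel. By Lemma \ref{theta}, the modules $Z_0$ and $C[N]_s$ have the same restriction to this fibre.

In characteristic zero the generic fibre is geometrically reduced. So $C$-independent polynomial maps on $S^d$ have linearly independent restrictions to a general fibre. Thus the rank of either module equals the dimension of its restriction to a general fibre, and the two ranks agree.

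{\it Step 2.} Let $N^\dagger$ be the sum of all T-submodules between $N$ and $\cM_s$ of rank $\rho(N)$. It also has rank $\rho(N)$. We claim that
\begin{equation}\label{low}
N^\dagger/N\ \mbox{ is Noetherian of length less than }\omega^\kappa .
\end{equation}
Put $Z=C[N^\dagger]_s$ and $\fb=\{c\in C\mid cZ\subseteq[N]_s\}$. This is an ideal, and it is non-zero by Step 1. The operators $D_w$ act on maps of order at least $s$ in $\xi$ modulo those of higher order, and they preserve $Z$ and $[N]_s$. The formula $D_w(c)z=D_w(cz)-cD_w(z)$ shows that they preserve $\fb$.

Let $\widetilde Z\subseteq M$ be the $C$-span of the image of $N^\dagger$. By the Artin--Rees lemma, $\widetilde Z\cap\fb^kM\subseteq\fb\widetilde Z$ for some $k$. Let $I$ be the largest T-submodule which maps into $\fb^kM$. If $f\in N^\dagger\cap I$, then $[f]_s\in\fb Z\subseteq[N]_s$, and so $f\in N$. Thus $N^\dagger/N$ is a subquotient of $\cM/I$. Now (\ref{low}) follows from Lemma \ref{rep}(b), Lemma \ref{kappa} and the induction hypothesis.

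{\it Step 3.} We show by induction on $k=\rho(\cM_s)-\rho(N)$ that $\cM_s/N$ is Noetherian of length less than $\omega^\kappa(k+1)$. Every T-submodule of $\cM_s$ strictly containing $N^\dagger$ has larger rank. So $\cM_s/N^\dagger$ is Noetherian of length at most $\omega^\kappa k$. It remains to apply (\ref{low}) and (\ref{add}).
\end{proof}

\section{Classification theorem.}

\begin{proposition}\label{allrep}
A T-submodule which contains $\Id(\cA_0)$ for some model $\cA_0$ is representable.
\end{proposition}
\begin{proof}
Suppose not. By Proposition \ref{noeth} we can choose a maximal non-representable $N\supseteq\Id(\cA_0)$, and then a maximal representable $I$ with $\Id(\cA_0)\subseteq I\subseteq N$.

Order the pairs $(\dim S,\mbox{degree})$ of models lexicographically. Write $I=\bigcap\Id(\cA_i)$ so that the largest pair $(n,s)$ which occurs is as small as possible. Call $\cA_i$ {\it principal} if its pair is $(n,s)$. Let $I_1$ be the intersection of the $\Id(\cA_i)$ over the principal models, and $I_2$ the intersection over the others. Put
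\[
H=I_2\cap\bigcap_{\cA_i\ {\rm principal}}\cM_s(\cA_i).
\]
It is represented by models with pairs less than $(n,s)$, so $H\supsetneq I$.

Take $\mu$ larger than the degrees of all $\cA_i$, and put $N_0=N[n,s,\mu]$. By Lemma \ref{absorb} we have $N_0\subseteq I_2$. By the same lemma, the maps defined by $N_0$ on the family of principal models, taken modulo the subspaces $W_0$, form a $C$-module. So $I_1+N_0$ is the preimage of a $C$-submodule of $M$, and it is representable by Lemma \ref{rep}(a). Then $(I_1+N_0)\cap I_2=I+N_0$ is representable too. By maximality, $N_0\subseteq I$.

For each principal model choose a generating point $p_i$ of its semisimple part. Let $\fp_i$ be its kernel, and $\Theta_i$ the map of Lemma \ref{theta}. Choose $e$ with $J_i^e=0$ for all $i$. The ideal $\fa=\bigcap\fp_i^{e+s}$ has finite codimension. Let $N'$ be the T-submodule of the model formed by $\cF/\fa$, $\cM/\cM(\fa)$ and the image of $N$. Then
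\[
N\subseteq N'\subseteq N+\cM(\fa).
\]

Let $f\in N'\cap H$, and write $f=f_1+f_2$ with $f_1\in N$ and $f_2\in\cM(\fa)$. Then $\Theta_if_1\in N_0\subseteq I$, and $\Theta_if_2\in\cM(\fp_i^e)$ vanishes on $p_i+J_i^d$. Hence $[f]_s=[\Theta_if]_s=0$ on $p_i+J_i^d$. But $[f]_s$ is the only component of $f$ in $\cA_i$. Lemma \ref{hom} now gives $N'\cap H\subseteq\Id(\cA_i)$. Thus $N'\cap H=I$.

In particular $H\not\subseteq N$, so $N+H$ is representable by the choice of $N$. Therefore $N=N+(N'\cap H)=N'\cap(N+H)$ is representable, a contradiction.
\end{proof}

From now on $F$ is any field of characteristic zero.

\begin{theorem}\label{class}
A $*$T-space $N$ contains a non-zero $*$T-ideal if and only if there are a finite dimensional $*$-superalgebra $B$ over $F$ and a graded subspace $D\subseteq B$ such that
\[
N=\{f\in T\mid\mbox{all values of $f$ on $E(B)$ lie in }E(D)\}.
\]
\end{theorem}
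\begin{proof}
A space of this form contains $\Id^*(E(B))\ne0$. Conversely, let $N$ contain a non-zero $*$T-ideal. We form $N^\sharp$ over $\bar F$, with $d$ chosen by (F1) and Lemma \ref{red}. By Proposition \ref{allrep}, $N^\sharp=\bigcap\Id(\cA_i)$ for finitely many models. Let $\fp_i$ be kernels of generating points of their semisimple parts, let $J_i^e=0$, and put $\fa=\bigcap\fp_i^e$. By Lemma \ref{hom}, every T-submodule of $N^\sharp+\cM(\fa)$ lies in $N^\sharp$.

Let $\mathfrak c$ be the sum of $\fa$, $\cM(\fa)$ and all components of $\cF\langle y\rangle$ of degree at least two in $y$. It is an ideal of finite codimension. Let $B$ be the image in $\cF\langle y\rangle/\mathfrak c$ of the free $*$-superalgebra over $F$ on the same homogeneous generators. It is finitely generated, and $\bar F$ is algebraic over $F$, so $\dim_FB<\infty$. Let $D\subseteq B$ be the image of $\widehat N$, formed over $F$.

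The pair $(B,D)$ defines a $*$T-space $N'\supseteq N$ with $\widehat{N'}\subseteq\widehat N+\mathfrak c$. Taking components of degree one in $y$, we get $N'^\sharp\subseteq N^\sharp+\cM(\fa)$. So $N'^\sharp=N^\sharp$, and $N'=N$ by Lemma \ref{red}.
\end{proof}

If $N$ is a $*$T-ideal, then the subspace $D$ constructed above is an ideal and $N=\Id^*(E(B/D))$.

\section{Specht problem and the height of varieties.}

We begin with a construction of long chains.

\begin{lemma}\label{chain}
Let $A$ be a finite dimensional $*$-superalgebra over $\bar F$ with $h=\kappa_A\ge1$. There are multilinear $*$-polynomials $f_m$ with rational coefficients and tensors $t_m$ over $A$, indexed by a well-ordered set of type $\omega^h$, such that:
\begin{itemize}
\item[(a)] $(f_m)_A(t_m)\ne0$;
\item[(b)] the multilinear elements of the appropriate degrees in the $*$T-ideal generated by $\{f_{m'}\mid m'>m\}$ vanish on $t_m$ and on $t_m\otimes A$.
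\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{kappa} there is a strict chain $0=\Sigma_0\subset\dots\subset\Sigma_h$ of semisimple subalgebras with $\Sigma_h$ admissible. Let $e$ be the unit of a simple summand of some $\Sigma_j$. Then $S_ieS_i=S_i$ for some simple summand $S_i$ of $\Sigma_h$. So, by admissibility, there is a non-zero product $a_1\cdots a_c$ of homogeneous elements in which every such $e$ occurs as a factor. Fix a linear functional $\Phi$ on $A$ with $\Phi(a_1\cdots a_c)\ne0$.

Let $\Sigma_{j-1}$ have dimension $(k|l)$. Put $n_j=(k+1)(l+1)$, and let $\varepsilon_j\in\mathbb Q\Sy_{n_j}$ be the central idempotent of the rectangle with $k+1$ rows and $l+1$ columns. By (F4), it kills $\Sigma_{j-1}^{\otimes n_j}$ and fixes a non-zero tensor $r_j\in\Sigma_j^{\otimes n_j}$.

Choose an integer $b>c+1+3\sum n_j$. The indices are the tuples $m=(m_h,\dots,m_1)$ of powers of $b$ with $1\le m_h<\dots<m_1$. Their lexicographic order has type $\omega^h$. Given $m$, put $t=\bigotimes_jr_j^{\otimes m_j}$.

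Choose a homogeneous basis of each $\Sigma_j$ compatible with its decomposition into superalgebras $B$ of the form $M_{k,l}$ or $Q(r)$. Choose a basis tensor which occurs in $t$. Let $\lambda_i$ be the coordinate function of its $i$-th factor, and $e_i$ the unit of the simple $*$-summand containing this factor.

For each $B$ as above, the operators $v\mapsto(-1)^{|v||a'|}ava'$ with $a,a'\in B$ homogeneous span $\mathrm{End}\,B$ \cite{Wall}. Hence the map $\theta_i(v)=\lambda_i(v)e_i$ on the corresponding $\Sigma_j$ is a linear combination of the maps $ava'$ and $av^*a'$, taken with the sign rule, with $a,a'\in\Sigma_j$.

For every $i$ insert $\theta_i(v_i)$ next to a factor $e_i$ in $a_1\cdots a_c$. The resulting multilinear map sends $t$ to a non-zero multiple of $a_1\cdots a_c$. Expanding the $\theta_i$, we find a multilinear $*$-monomial $w$ and a pure tensor $t'$ with $\Phi(w_A(t\otimes t'))\ne0$. The factors of $t'$ are $a_1,\dots,a_c$ and, for each tensor factor $\Sigma_j$ of $t$, two elements of $\Sigma_j$.

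Put $t_m=t\otimes t'$. Obtain $f_m$ from $w$ by applying $\varepsilon_j$ to each of the $m_j$ groups of variables corresponding to $r_j$, for all $j$. Then
\begin{equation}\label{Phi}
\Phi((f_m)_A(t_m))\ne0,
\end{equation}
which proves (a).

Consider the multilinear polynomials which vanish on every pure tensor of homogeneous elements with fewer than $k$ factors outside $\Sigma_{j-1}$. Since $\Sigma_{j-1}$ is a subalgebra, they form the multilinear part of a $*$T-ideal $I(j,k)$. We have $f_m\in I(j,m_j)$, since in such a tensor one of the $m_j$ groups lies entirely in $\Sigma_{j-1}$.

On the other hand, $t_m$ and the elements of $t_m\otimes A$ are sums of pure tensors with at most $c+1+3\sum_{i\ge j}n_im_i<bm_j$ factors outside $\Sigma_{j-1}$. So they are killed by $\sum_jI(j,bm_j)$. If $m'>m$, then $m'_j\ge bm_j$ for some $j$, and $f_{m'}$ lies in this sum. This proves (b).
\end{proof}

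\begin{theorem}\label{height}
Let $\Gamma\ne0,T$ be a $*$T-ideal. Write $\bar F\otimes\Gamma=\Id^*(E(A))$ with $A$ finite dimensional over $\bar F$, and put $\kappa=\kappa_A$. Then the $*$T-spaces containing $\Gamma$ satisfy the ascending chain condition, and
\[
\omega^\kappa\le\hgt(\Gamma)\le\hsp(\Gamma)<\omega^{\kappa+1}.
\]
If $A$ is simple, then $\hgt(\Gamma)=\omega^\kappa$.
\end{theorem}
\begin{proof}
The lower bound is trivial for $\kappa=0$. Otherwise, by Lemma \ref{chain}, the $*$T-ideals generated by $\Gamma$ and $\{f_{m'}\mid m'\ge m\}$ form a strictly descending chain of type $\omega^\kappa$.

For the upper bounds we may extend scalars to $\bar F$. If a product of elements of $J$ and of the simple summands of $S$ is non-zero, then the summands involved form an admissible subalgebra. So $\Gamma$ is the intersection of the ideals $\Id^*(E(S'\oplus J))$ with $S'$ admissible. By Lemma \ref{red} and Proposition \ref{noeth}, the module $\cM/\Gamma^\sharp$ is Noetherian of length less than $\omega^{\kappa+1}$. Since $N\mapsto N^\sharp$ is strictly increasing, the same holds for $T/\Gamma$.

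Let $A=S$ be simple, and let $\Gamma'\supsetneq\Gamma$ be a $*$T-ideal. The values of $\widehat{\Gamma'}\cap\cF$ at a generating point $p$ form a non-zero ideal of $S$. So there is $e\in\widehat{\Gamma'}\cap\cF$ with $e(p)=1$, and $e\cM\subseteq\Gamma'^\sharp$.

In the model $(A',A',0)$ of Lemma \ref{red} we have $e\cM_s\subseteq\cM_s$, and $[ef]_s=e(q)[f]_s$ for $f\in\cM_s$. The element $e(q)$ is invertible for general $q$. Hence $(\Gamma'^\sharp\cap\cM_s)+\cM_{s+1}$ has the same rank $\rho$ as $\cM_s$. By (\ref{low}) and the bound $\ell(\cM/\cM_0)<\omega^\kappa$, we get $\ell(\cM/\Gamma'^\sharp)<\omega^\kappa$. Thus $\hgt(\Gamma')<\omega^\kappa$ for all such $\Gamma'$, and $\hgt(\Gamma)\le\omega^\kappa$.
\end{proof}

For example, the identities of $M_r(F)$ with the transpose or the symplectic involution have height $\omega^{2r-1}$. Those of $M_r(F)\oplus M_r(F)^{\rm op}$ with the exchange involution have height $\omega^{3r-1}$.

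The exponent $\exp^*(\Gamma)$ of the codimension growth is the largest dimension of an admissible subalgebra \cite{GPV}. Since $\kappa(S)\le\dim S$, we obtain
\[
\hgt(\Gamma)<\omega^{\exp^*(\Gamma)+1}.
\]
This power of $\omega$ cannot be lowered. Indeed, for upper triangular $r\times r$ matrices with the reflection involution, both $\kappa$ and the exponent equal $r$.

\begin{theorem}\label{specht}
Over a field of characteristic zero, every $*$T-space of the free associative algebra with involution is finitely generated. Moreover,
\[
\hgt(0)=\omega^\omega,\qquad\hsp(0)=\omega^\omega\cdot4.
\]
\end{theorem}
\begin{proof}
The first equality follows from Theorem \ref{height} and the examples above.

Let $L=[T,T]$ be the span of the commutators. For $\epsilon=\pm1$ put $\pi(w)=w+\epsilon w^*$. Then $T$ has a filtration by $*$T-spaces with four factors, namely $\pi(L)$ and $\pi(T/L)$ for the two signs. Let $Q$ be one of them, and let $N\ne0$ be a submodule of $Q$. We claim that $Q/N$ is a subquotient of $T/I$ for some non-zero $*$T-ideal $I$.

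{\it The case $Q=\pi(T/L)$.} The module $N$ contains a non-zero class $\pi(f)$ with $f$ multilinear. Modulo $L$ we have $f=ax_1+bx_1^*$, where $a,b$ lie in the unital hull of $T$ and do not involve $x_1$. Then $\pi(f)=\pi(cx_1)$ modulo $L$, where $c=a+\epsilon b^*\ne0$. Replacing $x_1$ by a product $x''x'$ of new variables, we get $\pi(x'cx'')\in N$. Since $\pi(w^*)=\epsilon\pi(w)$, the module $N$ contains $\pi(I)$, where $I$ is the $*$T-ideal generated by $x'cx''$. So $Q/N$ is a quotient of $T/I$.

{\it The case $Q=\pi(L)$.} Put $B=\{a\in T\mid\pi([a,T])\subseteq N\}$. This is a $*$-invariant $*$T-space. It is a subalgebra, because $[ab,w]=[a,bw]+[b,wa]$. Every $*$T-space is invariant under commutation with skew-symmetric elements. For $f\in N$ we have $\pi([f,w])=[f,w-w^*]$, so $N\subseteq B$.

The commutator of two copies of a non-zero $f\in N$ in disjoint variables is a non-zero skew-symmetric element $g\in B$. If $w$ is skew-symmetric, then $[g^2,w]\in B$. If $w$ is symmetric, then $[g^2,w]=[g,gw+wg]\in B$. So $[g^2,T]\subseteq B$.

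Let $b$ be a copy of $g$ in other variables, and put $c=[g^2,b]\ne0$. From $cw=[g^2,bw]-b[g^2,w]$ we get $cT\subseteq B$, and then $Tc^*cT\subseteq B$. Thus $B$ contains a non-zero $*$T-ideal $I$, that is, $\pi([I,T])\subseteq N$.

Next, $L\cap I^2\subseteq[I,T]$. To see this, let $\varrho$ be the linear operator which moves the first letter of a word to its end. Let $a,b\in I$ be homogeneous. At each step of the rotation of $ab$, one of the two factors stays intact. So $\varrho^k(ab)-\varrho^{k+1}(ab)\in[I,T]$ for all $k$. Hence a homogeneous element of $I^2$ is congruent modulo $[I,T]$ to the average of its rotations. This average is zero on $L$.

It follows that $Q\cap I^2\subseteq\pi([I,T])\subseteq N$. So $Q/N$ is a subquotient of $T/I^2$, and the claim is proved.

By Theorem \ref{height}, all proper quotients of $Q$ are Noetherian of length less than $\omega^\omega$. So $Q$ is Noetherian and $\ell(Q)\le\omega^\omega$. Therefore $T$ is Noetherian, and every $*$T-space is finitely generated.

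For the opposite inequality, apply Lemma \ref{chain} to the purely even algebra $A=M_r\oplus M_r^{\rm op}$, $r\ge2$. The product $a_1\cdots a_c$ in its proof can be chosen equal to $(e_{12},0)$. Let $x'$ be a new variable.
\begin{itemize}
\item For $Q=\pi(L)$ put $g_m=\pi([f_m,x'])$. Let $\Phi(a)$ be the $(1,2)$-entry of the first component of $\pi([a,(e_{22},0)])$.
\item For $Q=\pi(T/L)$ put $g_m=\pi(f_mx')$. Let $\Phi(a)$ be the trace of the first component of $\pi(a\,(e_{21},0))$. Note that the trace vanishes on all values of $L$.
\end{itemize}
By (\ref{Phi}) and Lemma \ref{chain}(b), the element $g_m$ is not in the submodule of $Q$ generated by the $g_{m'}$ with $m'>m$. Thus $\ell(Q)\ge\omega^{3r-1}$ for all $r$, and $\ell(Q)=\omega^\omega$. Finally, (\ref{add}) gives $\hsp(0)=\omega^\omega\cdot4$.
\end{proof}

In particular, the central $*$-polynomials of any associative algebra with involution over $F$ have a finite basis.

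\begin{remark}\label{ordinary}
{\rm The proofs also apply to algebras without involution. Replace (F1) by Kemer's theorem, and let $\varphi$ be the parity automorphism. The simple superalgebras are $M_{k,l}$, of type $0$, and $Q(r)$, of type $1$; thus $\kappa(M_{k,l})=2(k+l)-1$ and $\kappa(Q(r))=3r-1$. In Lemma \ref{theta} take $\zeta$ even. In Theorem \ref{specht} take $\pi$ to be the identity. There are then two factors, and $B$ is a Lie ideal, so it contains $cT$ and $Tc$ for every commutator $c$ of its elements. Theorems \ref{class} and \ref{height} hold in the same form. The zero ideal has height $\omega^\omega$ among T-ideals and $\omega^\omega\cdot2$ among T-spaces.}
\end{remark}

Theorem \ref{height} shows that $\hgt(\Gamma)=\omega^\kappa n_\kappa+\dots+\omega n_1+n_0$ with $n_\kappa\ge1$. We have determined the integers $n_i$ only when $A$ is simple.

\begin{problem}
Express the coefficients $n_i$ in terms of the superalgebra $A$.
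\end{problem}

\end{document}
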